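# Symmetry breaking operators on tube domains at every complex weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clerc constructed covariant differential operators from a tube domain to a product of smaller tube domains, for scalar targets and certain integer weights. We treat every simple Euclidean Jordan algebra, every complex weight and every irreducible target bundle. For any number of blocks, we determine exactly the weights at which additional operators appear. For two blocks, we classify the operators at all weights and prove that the multiplicity never exceeds one.

## 1. Introduction

### Setting

Let $J$ be a simple Euclidean Jordan algebra of rank $r\ge2$ and Peirce constant $a$. Thus $J$ is a real, complex or quaternionic Hermitian matrix algebra ($a=1,2,4$), a spin factor ($r=2$), or the Albert algebra ($r=3$, $a=8$). Let $V=J_{\mathbb C}$, with the form $(x,y)=\operatorname{tr}(xy)$, and let $T\subset V$ be the tube domain. We write $\mathbb N=\{0,1,2,\dots\}$.

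Fix orthogonal idempotents $c_1,\dots,c_k$ with sum $e$, where $k\ge2$, of ranks $r_1,\dots,r_k$. Put
$$V_j=V(c_j,1),\qquad V'=\bigoplus_j V_j,\qquad W=V'^\perp,\qquad T'=T\cap V'.$$
Let $G'$ be the universal cover of the connected stabilizer of $T'$ in $\operatorname{Aut}(T)$. Let $\mathfrak l'$ be the stabilizer of $V'$ in the structure algebra $\mathfrak l$ of $V$. Define $\chi$ by $\det(\ell x)=\chi(\ell)\det x$.

For $\lambda\in\mathbb C$ and an irreducible finite-dimensional $\mathfrak l'$-module $\tau$, the group $G'$ acts on $\mathcal O(T)$ and $\mathcal O(T',\tau^*)$ by
$$\pi_\lambda(g^{-1})f(z)=\chi(Dg(z))^{\lambda/2}f(gz),\qquad \pi^\tau(g^{-1})f(z)=\tau^*(Dg(z))^{-1}f(gz).$$
Let $m_\lambda(\tau)$ be the dimension of the space of holomorphic differential operators which, followed by restriction to $T'$, intertwine $\pi_\lambda$ and $\pi^\tau$.

The structure group acts on the polynomials $\mathcal P(V)$ by $(\ell q)(x)=\chi(\ell)^{\lambda/2}q(\ell^tx)$. Let $m^0_\lambda(\tau)$ be the multiplicity of $\tau$ in the $\mathfrak l'$-submodule $\mathcal P(W)$.

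### Previous results

Clerc's main theorem [C, Theorem 5.1] assumes that $J$ has a regular representation of dimension $2r\lambda$, with $\lambda\in\mathbb N$. It shows that a pluriharmonicity condition on a scalar symbol is sufficient for covariance. The assumption excludes the Albert algebra. The best related results I know are these.

- For Siegel space, Ibukiyama [I1] gave a necessary and sufficient condition, with vector-valued targets. Ibukiyama and Zagier [IZ] treated complex weights when all $r_j=1$. Generic weights and arbitrary blocks are treated in [I2], and the complex Hermitian case by Takeda [T].
- Kobayashi and Pevzner [KP] characterized the symbols by differential equations in general. They solved these equations for pairs of split rank one, including a family of targets for $Sp(r)\supset Sp(r-1)\times Sp(1)$. They also found that Rankin–Cohen operators have multiplicity two at some singular weights.
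- For $k=2$ the pair is symmetric, and multiplicity one is known for large $\lambda$ [K]. Nakahama [N1, N2] constructed meromorphic families of operators and studied their poles. The introductions of both papers point out that uniqueness is not known a priori at the remaining weights. The recent paper [OV] concerns discrete series.

### New results

Put
$$\Sigma_i=\{\tfrac a2 j-n:\ 0\le j<i,\ j,n\in\mathbb N\},\qquad R=\max_j r_j,\qquad s=\min(r,\,2R-1).$$
Let $\mathcal H_\lambda\subset\mathcal P(V)$ be the space of covariant symbols, defined in (1) below.

**Theorem 1 (any number of blocks).** We always have $m_\lambda(\tau)\ge m^0_\lambda(\tau)$. The following are equivalent:

1. $\lambda\notin\Sigma_s$;
2. restriction to $W$ is a bijection $\mathcal H_\lambda\to\mathcal P(W)$;
3. $m_\lambda(\tau)=m^0_\lambda(\tau)$ for every $\tau$.

The statement for generic $\lambda$ is standard. What is new is the exact exceptional set for all $J$ and all block sizes.

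**Theorem 2 (two blocks).** If $k=2$, then $m_\lambda(\tau)\le1$ for every $J$, every $\lambda\in\mathbb C$ and every $\tau$. The cases with $m_\lambda(\tau)=1$ are exactly those given in Theorem 4 and Propositions 9 and 10.

This settles Nakahama's uniqueness question for these pairs. For Clerc's scalar targets the list has a uniform form. Put $d=1+\frac a2(r-1)$ and $d_j=1+\frac a2(r_j-1)$. Call $(p_1,p_2)$ *admissible* if both entries lie in $\mathbb N$, or if $a=1$, $r_1=r_2$ and both lie in $\frac12+\mathbb N$.

**Corollary 3.** Let $k=2$ and $\lambda,p_1,p_2\in\mathbb C$. A nonzero differential symmetry breaking operator $\pi_\lambda\to\pi^{(1)}_{\lambda+2p_1}\otimes\pi^{(2)}_{\lambda+2p_2}$ exists if and only if $(p_1,p_2)$ is admissible and one of the following holds:

- (i) $p_1\in\{0,d_1-\lambda\}$ and $p_2\in\{0,d_2-\lambda\}$;
- (ii) $p_1=p_2=d-\lambda$;
- (iii) $r_1=r_2$, and either $p_1=p_2$ or $p_1+p_2=d_1-\lambda$.

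It is then unique up to a scalar.

For $k\ge3$ and $\lambda\in\Sigma_s$, I do not determine the individual multiplicities.

The key to Theorem 2 is Lemma 6, which moves a translation functor from one block to the other. Its source is the quadratic minimal polynomial of a scalar generalized Verma module (see [OO]). Translation functors have been used for other symmetry breaking problems, for example in [FO]. The bead diagrams and their reduction are adapted from Enright–Shelton, Brundan–Stroppel and Ehrig–Stroppel [EnS, BS, EhS]. Standard facts on category $\mathcal O$ are in [H].

## 2. Symbols

The complexified Lie algebra of $\operatorname{Aut}(T)$ is $\mathfrak g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n^+$, where $\mathfrak n^-$ consists of translations. That of $G'$ is
$$\mathfrak g'=\mathfrak n'^-\oplus\mathfrak l'\oplus\mathfrak n'^+=\mathfrak g_1\oplus\dots\oplus\mathfrak g_k\oplus\mathfrak m.$$
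Here $\mathfrak g_j$ is the algebra attached to $V_j$, and $\mathfrak m\subset\mathfrak l'$ kills $V'$ [C, §1]. Put $N(\tau)=U(\mathfrak g')\otimes_{U(\mathfrak l'+\mathfrak n'^+)}\tau$. A vector killed by $\mathfrak n'^+$ is called *singular*.

Identify $q\in\mathcal P(V)$ with the functional $f\mapsto q(\partial)f(0)$ on polynomials. Then $\mathcal P(V)$ becomes a scalar generalized Verma module $M_\lambda$ for $\mathfrak g$. The algebra $\mathfrak n^-$ acts by multiplication by linear forms, and $\mathfrak n^+$ acts by the Bessel operators $\mathcal B_v$. With $P$ the quadratic representation, put
$$\mathcal B_v=(x,P(\partial)v)+\lambda(v,\partial),\qquad \mathcal H_\lambda=\{q:\mathcal B_vq=0\ \text{ for all }v\in V'\}.\tag{1}$$
The duality theorem of [KP, Part I] gives
$$m_\lambda(\tau)=\dim\operatorname{Hom}_{\mathfrak l'}(\tau,\mathcal H_\lambda)=\dim\operatorname{Hom}_{\mathfrak g'}(N(\tau),M_\lambda).\tag{2}$$
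The operator attached to $\phi:\tau\to\mathcal H_\lambda$ sends $f$ to $t\mapsto\phi(t)(\partial)f|_{T'}$.

We use the following known facts [FK1; FK2, Chapters XI and XV]. The $\mathfrak l$-module $\mathcal P(V)$ is the sum of irreducibles $\mathcal P_{\mathbf m}$, indexed by partitions with at most $r$ parts. They are orthogonal for the Fischer inner product, and differentiation removes one box from $\mathbf m$. Let $\Gamma_\lambda$ act on $\mathcal P_{\mathbf m}$ by $\prod_i(\lambda-\frac a2(i-1))_{m_i}$. Then $\partial_v\Gamma_\lambda=\Gamma_\lambda\mathcal B_v$.

It follows that
$$\mathcal H_\lambda=\Gamma_\lambda^{-1}\mathcal P(W)\qquad(\lambda\notin\Sigma_r).\tag{3}$$
For symmetric pairs, this is the formula used in [N1]. It also follows, first for generic $\lambda$ and then for all $\lambda$, that
$$\mathcal B_v=\bigl(\lambda-\tfrac a2(i-1)+p-1\bigr)\partial_v\quad\text{on }\mathcal P_{(p^i)}.\tag{4}$$
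The space $\mathcal P_{(p^i)}$ contains the $p$-th power of the principal minor attached to any idempotent of rank $i$.

Let $M^{\le K}$ consist of the polynomials of degree at most $K$ in the $W$-variables. It equals $U(\mathfrak n'^-)\mathcal P^{\le K}(V)$, so it is a $\mathfrak g'$-submodule. Since $\mathfrak n^+$ lowers total degree,
$$M^{\le K}/M^{\le K-1}\cong N(\mathcal P^K(W)).\tag{5}$$

**Relation to Clerc's theorem.** Let $(E,\Phi)$ be a regular representation of dimension $2r\lambda$, with quadratic map $Q$. Testing on $q=e^{(z,\cdot)}$ gives
$$\langle\Phi(v)\partial,\partial\rangle(q\circ Q)=4(\mathcal B_vq)\circ Q.$$
As $Q(E)$ has interior points, Clerc's pluriharmonicity condition says exactly that $q\in\mathcal H_\lambda$. So (2) contains his theorem and its converse, and our results describe the solutions of his condition.

## 3. Proof of Theorem 1

**The inequality.** Each $\mathfrak l'$-isotypic subspace of $\mathcal P(V)$ is finite-dimensional and independent of $\lambda$. Its intersection with $\mathcal H_\lambda$ is the kernel of a matrix that is polynomial in $\lambda$. Formula (3) gives the generic dimension of this kernel, and the dimension cannot drop under specialization. Hence $m_\lambda\ge m_\lambda^0$.

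**1 implies 2.** By the inequality, it suffices to prove that restriction is injective. If $R\ge2$, then $a\in\{1,2,4,8\}$, $s\ge3$, and
$$\Sigma_s=\{\lambda\in\mathbb Z+\tfrac a2\mathbb Z:\ \lambda\le\tfrac a2(s-1)\}.$$
So every $\lambda\notin\Sigma_s$ falls under one of four cases:

- (a) $\lambda>\frac a2(r-1)$;
- (b) $R=1$ and $\lambda\notin-\mathbb N$;
- (c) $\lambda\notin\mathbb Z+\frac a2\mathbb Z$;
- (d) $\lambda>a(R-1)$.

In case (a), $\Gamma_\lambda^{-1}$ is positive definite, and restriction is the orthogonal projection onto $\mathcal P(W)$. Injectivity follows from (3).

In the other cases we show that $N(\kappa)$ is irreducible for every irreducible $\kappa\subset\mathcal P(W)$. Given this, (5) shows that the part of highest $W$-degree of a nonzero $q\in\mathcal H_\lambda$ lies in $\mathcal P(W)$. Hence $q|_W\ne0$.

Choose a Cartan subalgebra of $\mathfrak g$ inside $\mathfrak l'$, and give long roots squared length $2$. Short roots have squared length $1$ and occur only for odd $a$. The highest weight of $M_\lambda$ is $-\lambda\zeta$, where $(\zeta,\beta)=1$ for all roots $\beta$ of $\mathfrak n^+$. The highest weight $\gamma$ of $\kappa$ is $-\lambda\zeta$ minus a sum of such roots. We may treat each $\mathfrak g_j$ separately. Let $\rho_j$ be its half-sum of positive roots.

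In case (b), we have an $\mathfrak{sl}_2$ Verma module with highest weight in $-\lambda-\mathbb N$. It is irreducible.

In case (c), $\langle\gamma+\rho_j,\beta^\vee\rangle\in-2\lambda/|\beta|^2+\mathbb Z$ is not an integer for any root $\beta$ of $\mathfrak n^+\cap\mathfrak g_j$. This implies irreducibility [H, §9.12].

In case (d), note that roots of the abelian algebra $\mathfrak n^+$ have nonnegative inner products. Thus $(\gamma,\beta)\le-\lambda$ for these roots. The highest root of $\mathfrak g_j$ has inner product $a(r_j-1)+1$ with $\rho_j$. For every other root of $\mathfrak g_j$ this product is smaller by at least $\frac12$. Therefore
$$2(\rho_j,\beta)-|\beta|^2\le2a(r_j-1).$$
A proper nonzero submodule would contain a highest weight vector of weight $\gamma-\xi$, where $\xi=\beta_1+\dots+\beta_n$ is a sum of $n\ge1$ roots of $\mathfrak n^+\cap\mathfrak g_j$. Comparing Casimir eigenvalues gives the contradiction
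$$0=|\xi|^2-2(\gamma+\rho_j,\xi)\ge\sum_i\bigl(|\beta_i|^2+2\lambda-2(\rho_j,\beta_i)\bigr)\ge2n\bigl(\lambda-a(r_j-1)\bigr)>0.$$

**2 implies 3**, because restriction is $\mathfrak l'$-equivariant.

**3 implies 1.** Suppose $\lambda\in\Sigma_s$. Write $\lambda=\frac a2(i-1)+1-p$ with $1\le i\le s$ and $p\ge1$. We may assume $r_1=R$. Choose an idempotent of rank $i$ in $J\cap V'$ whose component in $V_1$ has rank $i_1=\min(i,R)$. Then $2i_1>i$.

Let $q$ be the $p$-th power of its principal minor. By (4), $q\in\mathcal H_\lambda$. The one-parameter group $\ell_t=P(tc_1+t^{-1}(e-c_1))$ preserves $V'$, and
$$q(\ell_tx)=t^{2p(2i_1-i)}q(x).$$
The exponent is positive, whereas $\ell_t$ has only the eigenvalues $1$ and $t^{-2}$ on $W$. So $\mathcal H_\lambda$ contains a type that does not occur in $\mathcal P(W)$. ∎

## 4. Two blocks: the matrix algebras

From now on $k=2$.

### 4.1 The classification

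Write $S_\mu$ for a Schur functor, and suppress the twist by $\chi^{\lambda/2}$.

- **Type C** ($a=1$). Here $\mathcal P(V)=S(S^2U)$, where $U=U_1\oplus U_2$ and $n_j=\dim U_j=r_j$. A *label* is a partition, and $\tau(\mu,\nu)=S_\mu U_1\otimes S_\nu U_2$.
- **Type D** ($a=4$). The same holds with $\mathcal P(V)=S(\Lambda^2U)$ and $n_j=2r_j$. Here $\mathfrak g'=\mathfrak{so}_{2n_1}\oplus\mathfrak{so}_{2n_2}$.
- **Type A** ($a=2$). Enlarge $\mathfrak g$ to $\mathfrak{gl}_{2r}$, with the centre acting trivially. Then $\mathfrak g'=\mathfrak{gl}_{2n_1}\oplus\mathfrak{gl}_{2n_2}$ with $n_j=r_j$. We have $\mathcal P(V)=S(U^+\otimes U^-)$, where $U^\pm=U_1^\pm\oplus U_2^\pm$. A label is a pair of partitions, and
$$\tau(\mu,\nu)=S_{\mu^+}U_1^+\otimes S_{\mu^-}U_1^-\otimes S_{\nu^-}U_2^+\otimes S_{\nu^+}U_2^-.$$

In this section $\mathfrak g_1,\mathfrak g_2$ denote these two summands of $\mathfrak g'$. Every type in $M_\lambda$ is some $\tau(\mu,\nu)$. By Cauchy's formula, $\mathcal P(W)=\bigoplus_\kappa\tau(\kappa,\kappa)$. For $\tau(\mu,\nu)\ne0$, let $m(\mu,\nu)$ be its multiplicity in $\mathcal H_\lambda$, and write $N(\tau(\mu,\nu))=N(\mu)\boxtimes N(\nu)$.

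For $\lambda\in\mathbb Z$, attach a diagram of signed beads to each label.

- In type A the *sites* are the elements of $\frac{\lambda+1}2+\mathbb Z$. For each $i\ge1$ and each sign, put a bead of sign $\pm$ at $\pm(\mu_i^\pm-i+\frac{\lambda+1}2)$.
- In type D the sites are the nonnegative elements of $\frac\lambda2+\mathbb Z$. For each $i\ge1$ let $\xi_i(\mu)=\mu_i-i+1+\frac\lambda2$. Put a bead at $|\xi_i(\mu)|$ with the sign of $\xi_i(\mu)$. A bead at $0$ has no sign yet.

A site carries at most two beads. All but finitely many sites are *single*, meaning that they carry one bead.

Suppose that $\mu$ and $\nu$ have the same number of beads at every site. Read the single sites from left to right, recording the signs in $\mu$ and $\nu$ as the letters
$$\mathsf P=(+,+),\qquad \mathsf N=(-,-),\qquad \mathsf A=(+,-),\qquad \mathsf B=(-,+).$$
This is the *word* of $(\mu,\nu)$. In type D, if there is a bead at $0$, choose its two signs so that the total number of letters $\mathsf A,\mathsf B$ is even. Either such choice may be used.

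We call $\mu,\nu$ *linked* if the bead numbers agree and the total number of letters $\mathsf A,\mathsf B$ is even. This is an equivalence relation. In type A there are automatically as many $\mathsf A$'s as $\mathsf B$'s, since the $i$-th beads of the two diagrams agree for large $i$.

**Theorem 4.**

1. The multiplicity $m(\mu,\nu)$ in type C at weight $\lambda$ equals $m(\mu^T,\nu^T)$ in type D at weight $-2\lambda$, for large enough ranks.
2. In types A and D with $\lambda\notin\mathbb Z$, we have $m(\mu,\nu)=1$ if $\mu=\nu$, and $m(\mu,\nu)=0$ otherwise.
3. In types A and D with $\lambda\in\mathbb Z$, we have $m(\mu,\nu)\le1$. Equality holds exactly when $\mu,\nu$ are linked and repeated deletion of adjacent pairs $\mathsf{NP}$ turns their word into
$$\mathsf P^j\,\omega\,\mathsf N^\infty,\qquad \omega\text{ a finite word in }\mathsf A,\mathsf B.$$
In type A, $j=\infty$. In type D, we require that $j$ is even or $\omega$ is empty.

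For example, take type A, $\lambda=0$ and $\nu=((1),(1))$. For $\mu=((2,2),(2,2))$ the word is $\mathsf P^\infty\mathsf{BNPA}\,\mathsf N^\infty$, so $m=1$. For $\mu=((2),(1,1))$ it is $\mathsf P^\infty\mathsf{NBA}\,\mathsf N^\infty$, so $m=0$.

Part 2 follows from Theorem 1. We now prove the other parts.

### 4.2 Changing the ranks

In matrix coordinates the Bessel operators are, up to nonzero factors,
$$\mathcal B_{ij}=\lambda'\partial_{ij}+\sum_{k,l}x_{kl}\,\partial_{il}\partial_{kj}.$$
Here $\lambda'=2\lambda$ in type C, and $\lambda'=\lambda$ otherwise. In types C and D we have $x_{ji}=\pm x_{ij}$ and $\partial_{ij}x_{kl}=\delta_{ik}\delta_{jl}\pm\delta_{il}\delta_{jk}$.

Consider the maps $q\mapsto\sum e_i\otimes e_j\otimes\mathcal B_{ij}q$, with $i,j$ running through one block. They only regroup tensor factors, so they are natural in the spaces $U_j$ (or $U_j^\pm$). Their common kernel $\mathcal H_\lambda$ is therefore a sum of polynomial functors. Hence **$m(\mu,\nu)$ does not depend on $n_1,n_2$**, as long as $\tau(\mu,\nu)\neq0$. By Schur–Weyl duality, it is the multiplicity of the corresponding Specht module in the multilinear part of $\mathcal H_\lambda$.

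On multilinear monomials, $\mathcal B_{ij}$ replaces $x_{ij}$ by $\lambda'$, and replaces $x_{il}x_{kj}$ by $x_{kl}$. Send a type D monomial $x_{i_1i_2}x_{i_3i_4}\cdots$ to the same type C monomial tensored with $e_{i_1}\wedge e_{i_2}\wedge\cdots$. This identifies the two multilinear spaces up to the sign character. Since
$$e_i\wedge e_l\wedge e_k\wedge e_j=-\,e_i\wedge e_j\wedge e_k\wedge e_l,$$
it carries $\mathcal B_{ij}$ with parameter $\lambda'$ to $-\mathcal B_{ij}$ with parameter $-\lambda'$. Tensoring with the sign character transposes partitions. This proves part 1.

For the rest of §4 we work in type A or D with $\lambda\in\mathbb Z$. At each step we take $n_1,n_2$ large compared with $\lambda$ and with the labels and sites involved.

### 4.3 Linkage

Let $\gamma$ be the highest weight of $N(\mu)$. In type D, the coordinates of $-(\gamma+\rho_j)$ are the $\xi_i(\mu)$ with $i\le n_j$. In type A, the positions of the beads with $i\le n_j$ are the coordinates of $-(\gamma+\rho_1)$ for the first block, and of $\gamma+\rho_2$ for the second. By Harish-Chandra's theorem, linkage means equality of infinitesimal characters.

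**Lemma 5.** If $m(\mu,\nu)\ne0$, then $\mu,\nu$ are linked. If their word is $\mathsf P^\infty\mathsf N^\infty$ (type A) or $\mathsf N^\infty$ (type D), then $m(\mu,\nu)=1$.

*Proof.* By (5),
$$m(\mu,\nu)\le\sum_\kappa\dim\operatorname{Hom}\bigl(N(\mu)\boxtimes N(\nu),\,N(\kappa)\boxtimes N(\kappa)\bigr).$$
A contributing $\kappa$ is linked to both labels and has at most as many boxes as $\mu$. This gives the first claim.

For the stated words, $\mu=\nu$, and $\mu$ is the unique label with fewest boxes in its linkage class. So the sum is $1$. Theorem 1 gives the reverse inequality. ∎

### 4.4 Moving a translation functor between the blocks

Let $F=F_1\oplus F_2$ be the defining representation of $\mathfrak g$ or its dual. Let $C_j$ be the Casimir element of $\mathfrak g_j$. For a $\mathfrak g_j$-module $X$, define an endomorphism of $X\otimes F_j$ by
$$y_j=\tfrac12\bigl(C_j|_{X\otimes F_j}-C_j|_X\otimes1\bigr).$$

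By the tensor identity and Pieri's rule, $N(\mu)\otimes F_j$ has a filtration by generalized Verma modules. Those obtained by removing a box come first, as submodules. Each factor moves one bead by one step, without creating two beads of equal sign at a site. More precisely:

- In type A, the direction is fixed by the choice of $F$. It is opposite for $F_1$ and $F_2$.
- In type D, both directions occur. At most one bead may lie at $0$, and a bead leaving $0$ may take either available sign. A single bead at $\frac12$ may also change sign, which we count as a move $\frac12\to\frac12$.

On the factor for a move $u\to v$, the operator $y_j$ acts by $\frac12(v^2-u^2)$. Given $F_j$, this number determines $u$ and $v$. For $X$ in category $\mathcal O$, let $\theta_{uv}X$ be the corresponding generalized eigenspace in $X\otimes F_j$, where $F$ is chosen to allow the move. The functor $\theta_{uv}$ is exact.

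Homomorphisms commute with $C_j$. Hence, under
$$\operatorname{Hom}(X\otimes F_j,Z)=\operatorname{Hom}(X,Z\otimes F_j^*),\tag{6}$$
precomposition with $y_j$ corresponds to postcomposition with $-y_j$. In particular, $\theta_{uv}$ and $\theta_{vu}$ are adjoint on both sides.

**Lemma 6.** Let $X$ and $Y$ lie in category $\mathcal O$ for $\mathfrak g_1$ and $\mathfrak g_2$. There is an isomorphism, natural in $X$ and $Y$,
$$\operatorname{Hom}_{\mathfrak g'}(\theta_{uv}X\boxtimes Y,\,M_\lambda)\cong\operatorname{Hom}_{\mathfrak g'}(X\boxtimes\theta_{vu}Y,\,M_\lambda).$$

*Proof.* Put $t=\frac12(v^2-u^2)$. By (6), it suffices to find a $\mathfrak g'$-isomorphism between two generalized eigenspaces: that of $y_1$ on $M_\lambda\otimes F_1^*$ for $-t$, and that of $y_2$ on $M_\lambda\otimes F_2^*$ for $t$.

Let $h_j$ be half the eigenvalue of $C_j$ on $F_j$. Thus $h_j=n_j$ in type A, and $h_j=n_j-\frac12$ in type D. Let $\Omega=\sum Z_\alpha\otimes Z^\alpha$, summed over dual bases of $\mathfrak g$.

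The $\mathfrak g$-module $M_\lambda\otimes F^*$ has two generalized Verma factors, one for each $\mathfrak l$-highest weight $\epsilon$ of $F^*$. On such a factor $\Omega$ acts by $(-\lambda\zeta+\rho,\epsilon)-(\rho,\epsilon_0)$, where $\epsilon_0$ is the $\mathfrak g$-highest weight of $F^*$. The two values are $-\frac\lambda2$ and $\frac\lambda2-h_1-h_2$. Hence
$$(\Omega+\tfrac\lambda2)(\Omega-\tfrac\lambda2+h_1+h_2)=0.\tag{7}$$

The orthogonal complement of $\mathfrak g'$ in $\mathfrak g$ exchanges $F_1^*$ and $F_2^*$. So $\Omega$ has the block form
$$\Omega=\begin{pmatrix}y_1-h_1&b\\ c&y_2-h_2\end{pmatrix},$$
where $b$ and $c$ are $\mathfrak g'$-maps. The four blocks of (7) read
$$y_1b=-by_2,\qquad cy_1=-y_2c,$$
$$bc=-(y_1-h_1+\tfrac\lambda2)(y_1+h_2-\tfrac\lambda2),\qquad cb=-(y_2-h_2+\tfrac\lambda2)(y_2+h_1-\tfrac\lambda2).$$
Thus $b$ and $c$ exchange the two generalized eigenspaces. For large $h_1,h_2$, both composites are invertible on them. ∎

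### 4.5 Multiplicity one

**Lemma 7.** Let $\mu,\nu$ be linked.

1. Suppose a single site is adjacent to a site that is not single. In type D, suppose neither is $0$. Exchanging their contents in both diagrams preserves $m$ and the word.
2. If the word contains $\mathsf{NA}$, $\mathsf{NB}$, $\mathsf{AP}$ or $\mathsf{BP}$ as adjacent letters, then $m(\mu,\nu)=0$.
3. If it contains $\mathsf{NP}$, $\mathsf{AB}$ or $\mathsf{BA}$, then $m(\mu,\nu)\le m(\mu',\nu')$ for a linked pair whose word is obtained by deleting these two letters.
4. In type D, there is a linked pair with the same $m$ whose word is obtained by changing the first letter according to $\mathsf P\leftrightarrow\mathsf N$, $\mathsf A\leftrightarrow\mathsf B$.

*Proof.* (1) In each diagram the exchange is a move $u\to v$ of one bead. It is the only move from $u$ to $v$, and its reverse is also unique. Thus $\theta_{uv}N(\mu)=N(\mu')$ and $\theta_{vu}N(\nu')=N(\nu)$ for the new labels. Apply Lemma 6.

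(2) and (3) By (1), we may slide the second letter to the left until the two letters occupy sites $u$ and $v=u+1$. By symmetry between the blocks, assume that $\mu$ has sign $-$ at $u$ and $+$ at $v$. Let $\bar\mu$ have these two signs exchanged, and let $\mu'$ have both beads at $v$. Then
$$0\to N(\bar\mu)\to\theta_{vu}N(\mu')\to N(\mu)\to0\tag{8}$$
is exact. By Lemma 6,
$$m(\mu,\nu)\le\dim\operatorname{Hom}\bigl(N(\mu')\boxtimes\theta_{uv}N(\nu),\,M_\lambda\bigr).$$

If $\nu$ has opposite signs at $u,v$, then $\theta_{uv}N(\nu)=N(\nu')$, where $\nu'$ has both beads at $v$. This proves (3).

If $\nu$ has equal signs there, then $\theta_{uv}N(\nu)=0$, except when $u=0$ in type D. In that case $\theta_{uv}N(\nu)=N(\nu')$ again. But $\mu',\nu'$ have no bead at $0$, and they differ at an odd number of sites. So $m(\mu',\nu')=0$ by Lemma 5. This proves (2).

(4) If there is a bead at $0$, use the other choice of its signs. Otherwise slide the first letter to the smallest positive site. Let $\tilde\mu,\tilde\nu$ have the signs at that site reversed.

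If the site is $\frac12$, apply Lemma 6 to the move $\frac12\to\frac12$.

If it is $1$, let $\mu',\nu'$ have this bead moved to $0$. Then $\theta_{01}N(\mu')=N(\mu)\oplus N(\tilde\mu)$, because the two factors have different infinitesimal characters. Lemmas 6 and 5 give
$$m(\mu',\nu')=m(\mu,\nu)+m(\tilde\mu,\nu)=m(\mu,\nu).$$
In the same way, $m(\mu',\nu')=m(\tilde\mu,\tilde\nu)$. ∎

We can now prove $m\le1$. Whenever either sign sequence contains an adjacent $-+$, part (2) or (3) applies.

In type A, induct on the total number of pairs in which a $-$ precedes a $+$, counted in both sign sequences. This number is finite, and deletion lowers it. If it is zero, the word is $\mathsf P^\infty\mathsf N^\infty$, because there are equally many $\mathsf A$'s and $\mathsf B$'s. Lemma 5 then applies.

In type D, induct on the number of letters other than $\mathsf N$. Deletion lowers it. If neither sequence contains $-+$, then by parity the word is $\mathsf N^\infty$, or begins with $\mathsf P$, $\mathsf{AA}$ or $\mathsf{BB}$. The first case is Lemma 5. Part (4) changes the other beginnings to $\mathsf N$, $\mathsf{BA}$ or $\mathsf{AB}$. The count then drops, either at once or after applying (3).

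### 4.6 Existence

**Lemma 8.** For the deletion of $\mathsf{NP}$, equality holds in Lemma 7(3).

*Proof.* Keep the notation of (8). By §4.5 we may assume $m(\mu',\nu')=1$. Put $X=\theta_{vu}N(\mu')$ and $Y=\theta_{vu}N(\nu')$. Both have an exact sequence of the form (8).

First we find a nonzero map $N(\mu)\to N(\bar\mu)$. The label $\mu$ is obtained from $\bar\mu$ by adding two boxes. They lie in different partitions in type A, and in different rows in type D. By Pieri's rule, the type $\mu$ occurs in degree one of $N(\bar\mu)$. Let $z$ be a vector of that type. The two labels have the same Casimir eigenvalue, so $\sum_\alpha Z^-_\alpha Z^+_\alpha z=0$, where $Z_\alpha^\pm$ are dual bases of $\mathfrak n^\pm\cap\mathfrak g_1$. Each $Z_\alpha^+z$ has degree zero, so freeness over $U(\mathfrak n^-\cap\mathfrak g_1)$ forces $Z^+_\alpha z=0$. This gives the map.

The composite
$$\varepsilon_X:\ X\to N(\mu)\to N(\bar\mu)\to X$$
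is nonzero, has square zero, and kills $N(\bar\mu)$. Define $\varepsilon_Y$ in the same way.

The module $\theta_{uv}Y$ is an extension of $N(\nu')$ by itself. It splits, since its top-degree subspace is semisimple and singular. By adjunction, composition with a generator of $\operatorname{Hom}(N(\mu')\boxtimes N(\nu'),M_\lambda)$, and Lemma 6,
$$\operatorname{End}Y\cong\operatorname{Hom}(\theta_{uv}Y,N(\nu'))\cong\operatorname{Hom}(N(\mu')\boxtimes\theta_{uv}Y,M_\lambda)\cong\operatorname{Hom}(X\boxtimes Y,M_\lambda).$$
These spaces have dimension two, and the isomorphisms respect precomposition by $\operatorname{End}Y$. So $\varepsilon_Y$ acts on the last space as a nonzero nilpotent operator. By symmetry, so does $\varepsilon_X$.

Two commuting nonzero nilpotent operators on a plane have the same image. A nonzero element of this image kills both $N(\bar\mu)\boxtimes Y$ and $X\boxtimes N(\bar\nu)$. It therefore factors through $N(\mu)\boxtimes N(\nu)$. ∎

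*End of the proof of Theorem 4.* Delete all pairs $\mathsf{NP}$, which preserves $m$. By Lemma 7(2), $m=0$ unless the remaining word has the form $\mathsf P^j\omega\mathsf N^\infty$.

In type D, an initial $\mathsf{PP}$ can be changed to $\mathsf{NP}$ and deleted. So we may assume $j\le1$. If $j=1$, change the initial $\mathsf P$ to $\mathsf N$. This gives $m=0$ if $\omega$ is nonempty, by Lemma 7(2).

In both types, Lemma 5 now gives $m=1$ when $\omega$ is empty. It remains to prove $m\ne0$ when $\omega$ is nonempty, with $j=\infty$ in type A and $j=0$ in type D.

By Lemma 7(1), we may assume that the letters of $\omega$ and all the non-single sites together fill an interval $I$. Inside $I$, the two diagrams differ by reversing every sign.

In type D, let $\ell$ be the number of beads in $I$. It is even. Both partitions have at most $\ell$ rows, and $\xi_i(\mu)=-\xi_{\ell+1-i}(\nu)$. That is,
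$$\mu_i+\nu_{\ell+1-i}=p\quad(1\le i\le\ell),\qquad p=\ell-1-\lambda.$$
In type A, the interval contains the same number $\ell$ of beads of each sign. All four partitions have at most $\ell$ rows, and
$$\mu^\pm_i+\nu^\mp_{\ell+1-i}=p\quad(1\le i\le\ell),\qquad p=\ell-\lambda.$$
In both cases $p\ge1$, since $\mu\neq\nu$.

By (4), $\mathcal H_\lambda$ contains $\mathcal P_{(p^{\ell/2})}=S_{(p^\ell)}U$ in type D. In type A it contains $\mathcal P_{(p^\ell)}=S_{(p^\ell)}U^+\otimes S_{(p^\ell)}U^-$. Two partitions that are complementary in a rectangle have Littlewood–Richardson coefficient $1$ for that rectangle. So this space contains $\tau(\mu,\nu)$. ∎

## 5. Two blocks: the remaining algebras

Here we may assume $r_1=1$. Write $x=x_1c_1+w+x^{(2)}$ with $w\in W$ and $x^{(2)}\in V_2$. Let $\mathcal E$ be the Euler operator on $W$. The Peirce rules give
$$\mathcal B_{c_1}=x_1\partial_1^2+(\lambda+\mathcal E)\partial_1+\Delta,\qquad \Delta=(x^{(2)},P(\partial_w)c_1).\tag{9}$$

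### 5.1 Spin factors

Let $r=2$ and $a\ge3$; the cases $a=1,2$ are covered by §4. Write $x^{(2)}=x_2c_2$. Each $\mathfrak l'$-type in $\mathcal P(V)$ is that of the polynomials $x_1^{i_1}x_2^{i_2}h(w)$, with $h$ harmonic of degree $l$, for a unique $(i_1,i_2,l)\in\mathbb N^3$.

**Proposition 9.** This type occurs in $\mathcal H_\lambda$ exactly when $i_1=i_2$ or $i_1+i_2=1-\lambda-l$. It then occurs once, with symbols
$$x_1^{i_1}x_2^{i_2}\,h(w)\ {}_2F_1\Bigl(-i_1,\ i_1+\lambda+l-1;\ l+\tfrac a2;\ \frac{(w,w)}{2x_1x_2}\Bigr).$$

*Proof.* An equivariant map has the form
$$h\mapsto\sum_{j=0}^{n}\alpha_j\,x_1^{i_1-j}x_2^{i_2-j}(w,w)^jh,\qquad n=\min(i_1,i_2).$$
Put $\alpha_{n+1}=0$. The operator $\Delta$ is $\frac12x_2$ times the Laplacian of $W$. So (9) and its analogue for $c_2$ give, for $i=i_1,i_2$ and $0\le j\le n$,
$$(i-j)(i+j+\lambda+l-1)\,\alpha_j+(j+1)(2j+2l+a)\,\alpha_{j+1}=0.$$
Thus $\alpha_0$ determines the solution. If $\alpha_0\ne0$, the equations with $j=0$ force $i_1(i_1+\lambda+l-1)=i_2(i_2+\lambda+l-1)$, which is the stated condition. Conversely, under that condition the two recurrences coincide, and the equation with $j=n$ holds automatically. ∎

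For $l=0$ this corrects the coefficients in [C, §6], where the factor $2k(2k+n-3)$ should be $4k(2k+n-4)$.

### 5.2 The Albert algebra

Here $\mathfrak g'=\mathfrak{sl}_2\oplus\mathfrak{so}_{12}$, and $W$ is a half-spin module of $\mathfrak{so}_{10}$. Write $N(b\,|\,b_1,\dots,b_5)$ for the generalized Verma module of $\mathfrak{so}_{12}$ with this $\rho$-shifted highest weight.

The homomorphisms between these modules correspond to conformally invariant operators in dimension ten. They are completely classified [BC; EaS], and every Hom space has dimension at most one. We need the following part of the classification.

For a regular integral character $b_0>\dots>b_4>|b_5|$, let $N^i$ be the module in degree $i$ of the BGG resolution (there are two for $i=5$). Thus
$$N^0=N(b_0|b_1,b_2,\dots),\quad N^1=N(b_1|b_0,b_2,\dots),\quad N^2=N(b_2|b_0,b_1,\dots),$$
$$N^9=N(-b_1|b_0,b_2,b_3,b_4,-b_5),\quad N^{10}=N(-b_0|b_1,b_2,b_3,b_4,-b_5).$$
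Apart from scalars, the nonzero maps are $N^{i+1}\to N^i$, and $N^{10-i}\to N^i$ for $i\le4$. There is also a nonzero map
$$N(-b_1|b_1,\dots,b_4,-b_5)\to N(b_1|b_1,\dots,b_5).\tag{10}$$

By the Hua–Kostant–Schmid decomposition (see [FK1]), $\mathcal P^K(W)$ is multiplicity free. Its highest weights are $(\frac K2,\sigma,\sigma,\sigma,\sigma)$, where $\sigma\ge0$ and $\frac K2-\sigma\in\mathbb N$. The highest weight vectors are $\varphi^{2\sigma}\psi^{K/2-\sigma}$, where $\varphi$ is linear and $\psi(w)=(v,P(w)c_1)$ for some $v\in V_2$.

Let $D_K$ be the $\mathfrak{sl}_2$ Verma module of highest weight $-\lambda-K$. The factors in (5) are
$$N_{K,\sigma}=D_K\boxtimes N\bigl(5-\lambda-\tfrac K2\,\big|\,\tfrac K2+4,\ \sigma+3,\ \sigma+2,\ \sigma+1,\ \sigma\bigr).$$
Call two factors $N_{K,\sigma}$ and $N_{K',\sigma}$ *paired* if $K<K'$ and $K+K'=2-2\lambda$. They are then $D_K\boxtimes N^0$ and $D_{K'}\boxtimes N^1$, with $b_0=\frac{K'}2+4$ and $b_1=\frac K2+4$.

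**Proposition 10.** We have $m_\lambda(\tau)\le1$. Equality holds exactly when $N(\tau)$ has a nonzero map to some $N_{K,\sigma}$ and is not the module $D_{K'}\boxtimes N^2$ belonging to a pair.

*Proof.* Suppose $N_{K,\sigma}$ and $N_{K',\sigma'}$ have the same infinitesimal character. The $\mathfrak{sl}_2$ factor gives $K'=K$ or $K+K'=2-2\lambda$. The first two $\mathfrak{so}_{12}$ coordinates then agree up to order, so $\sigma=\sigma'$. Hence $M_\lambda$ is a direct sum of unpaired factors and of extensions
$$0\to D_K\boxtimes N^0\to Z\to D_{K'}\boxtimes N^1\to0.$$
Only $Z$ needs an argument.

The module $D_{K'}$ is simple and embeds in $D_K$. So the singular types of the submodule are given by $D_K$ or $D_{K'}$, together with $N^0$, $N^1$ or $N^{10}$. Those of the quotient are given by $D_{K'}$, together with $N^1$, $N^2$ or $N^9$. It suffices to show that, of the last three, only the $N^9$ type lifts to singular vectors of $Z$.

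*The $N^1$ type does not lift.* A lift of its highest weight vector would have the form $\sum_i x_1^iq_i$. Here $q_0=\varphi^{2\sigma}\psi^{K'/2-\sigma}$, and $q_i$ is independent of $x_1$ and has degree $K'-2i$ in $w$. Put $n=(K'-K)/2$. By (9),
$$i(n-i)q_i=-\Delta q_{i-1}.$$
So $\Delta^nq_0=0$. At $x^{(2)}=\bar v$, the operator $\Delta$ is the Fischer adjoint of multiplication by $\psi$. Hence $q_0$ is orthogonal to all multiples of $\psi^n$. But $\psi^n$ divides $q_0$, because $K\ge2\sigma$. This is a contradiction.

*A nonsplit extension.* Let $Y$ be the $\mathfrak{sl}_2$-weight space of $Z$ of weight $-\lambda-K'$. It is an extension $0\to N^0\to Y\to N^1\to0$ of $\mathfrak{so}_{12}$-modules. We claim that it does not split.

Put $x^{(1)}=x_1c_1$. Up to a common factor and an element of $U(\mathfrak l')$, the Casimir element $C_j$ acts on $M_\lambda$ as
$$(x,P(\partial)x^{(j)})+\lambda(x^{(j)},\partial),$$
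with all derivatives placed on the right. The only term that changes the $W$-degree is $(x^{(2)},P(\partial_w)x^{(1)})$, and it is the same for $j=1,2$. So $C_1-C_2$ preserves the $W$-degree, and by (5) it is semisimple.

If $Y$ split, then $C_2$ would be a scalar on $Y$, and hence so would $C_1$. Then $x_1\mathcal B_{c_1}$ would be a scalar on $Y$. This scalar is zero, as one sees on the quotient. So the $N^1$ type would lift, which we have excluded.

*The other two types.* Let $\Theta$ be translation onto the wall $b_0=b_1$, and let $\Theta^*$ be its adjoint. The module $\Theta^*\Theta N^0$ is projective in parabolic category $\mathcal O$, and is an extension of $N^1$ by $N^0$. Its surjection onto $N^1$ lifts to a map into $Y$. This map is a scalar on $N^0$, and the scalar is nonzero because $Y$ does not split. So $Y\cong\Theta^*\Theta N^0$, and
$$\operatorname{Hom}(N^i,Y)=\operatorname{Hom}(\Theta N^i,\Theta N^0).$$
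For $i=2$ this vanishes, since $\Theta N^2=0$. For $i=9$ it is nonzero, by (10). Finally, $\mathcal B_{c_1}$ maps $Y$ into a copy of $N^0$, and $\operatorname{Hom}(N^9,N^0)=0$. So the $N^9$ type is also killed by $\mathcal B_{c_1}$, and it lifts. ∎

Theorem 4 and Propositions 9 and 10 together prove Theorem 2.

## 6. Proof of Corollary 3

Uniqueness is part of Theorem 2.

**Existence.** By (4), the symbols $\det_1^{p_1}\det_2^{p_2}$ and $\det^{d-\lambda}$ give (i) and (ii).

If $r_1=r_2$, then $\det|_W$ is nonzero and has degree $(1,1)$ in Clerc's sense. For $a=1$ it is, up to sign, the square of the determinant of the off-diagonal block. So Theorem 1 gives an operator for every admissible $(p,p)$.

If $p_1+p_2=d_1-\lambda$ and, say, $p_1>p_2$, compose the operator for $(p_2,p_2)$ with $\det_1(\partial)^{p_1-p_2}$. The latter is covariant by (4) at weight $\lambda+2p_2$. The symbol of the composite is a product of nonzero polynomials.

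**Necessity for spin factors.** This is Proposition 9 with $l=0$.

**Necessity for matrix algebras.** The labels are rectangles: two copies of $(p_j^{r_j})$ in type A, $(p_j^{2r_j})$ in type D, and $((2p_j)^{r_j})$ in type C. This gives admissibility in types A and D.

In type C, a generic matrix is equivalent under $GL_{r_1}\times GL_{r_2}$ to one with identity diagonal blocks and a diagonal off-diagonal block. Its stabilizer contains a pair of reflections, one in each block. If $r_1\neq r_2$, it also contains a reflection in the larger block alone. The character of a nonzero symbol is trivial on this stabilizer, which gives admissibility.

If $\lambda\notin\mathbb Z+\frac a2\mathbb Z$, the two labels are equal, so (i) or (iii) holds. Otherwise they are linked, after transposition in type C.

For a rectangle with $\ell$ rows of length $b$, sum $\cosh(2uz)$ over the bead positions $u$, and subtract term by term the same sum for the empty label. Summing the geometric series gives a fixed nonzero multiple of
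$$\frac{\sinh(\ell z)\,\sinh(bz)\,\sinh(tz)}{\sinh z},\qquad t=b-\ell+\eta.$$
Here $(\ell,b,\eta)$ is $(r_j,p_j,\lambda)$ in type A, $(2r_j,p_j,\lambda+1)$ in type D, and $(2p_j,r_j,1-2\lambda)$ in type C.

Linked labels give the same function. If it vanishes, we obtain (i). Otherwise its zeros determine the multiset $\{\ell,b,|t|\}$, and its sign determines the sign of $t$.

- If $t>0$, the sum of the multiset is $2b+\eta$. So $b_1=b_2$, and either $\ell_1=\ell_2$ or $\ell_1+\ell_2=b_1+\eta$.
- If $t<0$, the sum is $2\ell-\eta$. So $\ell_1=\ell_2$, and either $b_1=b_2$ or $b_1+b_2=\ell_1-\eta$.

Substituting the values of $(\ell,b,\eta)$ gives (ii) or (iii).

**Necessity for the Albert algebra.** The module $D_{2p_1}\boxtimes N(5-\lambda-2p_2\,|\,4,3,2,1,0)$ must map nontrivially to some $N_{K,\sigma}$. If $K=0$, its generator maps to a multiple of $\det_1^{p_1}\det_2^{p_2}$, and (4) gives (i).

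If $K>0$, comparing infinitesimal characters gives $5-\lambda-2p_2=\pm(\frac K2+4)$, and shows that the character is regular integral. The $\mathfrak{so}_{12}$ factor of the source is then $N^0$ or $N^{10}$, while that of the target is neither. So the map is $N^{10}\to N^9$. This forces $K=2(9-\lambda)$ and $p_2=9-\lambda$. Since $\lambda+K>0$, the module $D_K$ is simple, so $2p_1=K$. As $d=9$, this is (ii). ∎
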